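\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fA}{\widetilde{\mathfrak{A}}}
\DeclareMathOperator{\Mod}{Mod}

\title[Unipotent quotients of mapping class groups]{Unipotent quotients of the group algebras of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary~57K20, Secondary~20F65, 20C08, 16S15}
\keywords{Mapping class group, Dehn twist, unipotent representation, Hecke algebra}

\begin{document}

\begin{abstract}
We show that for all large $k$, the quotient of the complex group algebra of a mapping class group by the relations $(T-1)^{k}=0$ on Dehn twists is infinite-dimensional, and that the mapping class group embeds in it. This answers a question of Brevidelli for all but finitely many $k$ on each surface.
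\end{abstract}
\maketitle

\section{Introduction}

Dehn twists generate the mapping class group $\Mod(\Sigma)$ of a compact oriented surface $\Sigma$, and the study of a representation of $\Mod(\Sigma)$ usually begins with their action. In the symplectic representation they are unipotent, and proving unipotency is the first step in the classification of low-dimensional representations.

In this paper we ask how much of the group survives when the order of unipotency is bounded. The relevant object is the algebra
\[ \fA^{k}(\Sigma)=\C[\Mod(\Sigma)]\big/\big((T_{a}-1)^{k} \: | \: a \text{ is a nonseparating curve}\big) \]
introduced by Brevidelli \cite{bre}. For genus $g\geq 3$ and at most one boundary component, he determined the quotient of $\fA^{2}(\Sigma)$ in which $(T_a-1)(T_b-1)=0$ also holds for disjoint nonseparating curves. It has dimension $4g^2+1$ or $4g^{2}+4g+1$, and the kernel of the map from $\Mod(\Sigma)$ is the Torelli group or the Chillingworth subgroup. He then asked for which $k$ the algebra $\fA^{k}(\Sigma)$ is finite-dimensional, and what the kernel of $\Mod(\Sigma)\to \fA^{k}(\Sigma)^{\times}$ is \cite[Question 1]{bre}.

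Theorem \ref{theorem:main} answers both questions when $k$ is larger than a constant depending on $\Sigma$: the algebra is \emph{infinite-dimensional} and the kernel is \emph{trivial}. In particular, $\Mod(\Sigma)$ acts faithfully on a complex vector space so that nonseparating Dehn twists are unipotent of bounded order.

The main tool is Theorem \ref{theorem:key}. We impose on all Dehn twists a polynomial relation of large degree $k$ whose extreme coefficients are units, and prove that the resulting algebra is free over the ground ring. It has a basis consisting of mapping classes, which depends only on $k$. Algebras of this kind are analogues of the Hecke algebras of complex reflection groups \cite{bmr}. Etingof \cite{eti} defined them for complex orbifolds and proved, under a vanishing condition on $\pi_2$, that they are flat as formal deformations of the relation $T^{k}=1$. A formal statement does not reach the relation $(T-1)^k=0$. Etingof and Rains \cite{er} gave bases valid for all parameters for deformations of the even subgroups of Coxeter groups. These include the triangle groups, which are close to our two smallest cases, the once-punctured torus and the four-punctured sphere.

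For the relation $T^{k}=1$ itself, Funar \cite{fun} showed by quantum representations that the quotient group is infinite for large $k$. The quotient and its kernel were studied through subsurface projections, for sufficiently divisible $k$, in \cite{dah,dhs}. We also rely on subsurface projections \cite{mm2}. We use them to construct a well-ordering of the mapping class group to which the argument of the diamond lemma \cite{ber} applies.

Our method does not locate the smallest $k$ for which either conclusion holds, so finitely many values of $k$ remain undecided for each surface. Also, the faithful representations that we obtain are infinite-dimensional, and they do not decide whether $\Mod(\Sigma)$ is linear.

\section{Twisting numbers and the flag graph}

\subsection{Twisting numbers}

Let $S$ be a closed connected oriented surface with finitely many punctures, possibly none. We assume that $\chi(S)<0$ and that the number $\xi$ of curves in a pants decomposition of $S$ is positive. Let $G$ be the pure mapping class group of $S$. A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves, and two curves \emph{cross} if their geometric intersection number is positive. We call a quantity \emph{bounded} if it has a bound depending only on $S$.

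For curves $\alpha,\beta$ crossing a curve $\gamma$, let $d_{\gamma}(\alpha,\beta)$ be the distance of their projections to the annulus around $\gamma$. We use three standard facts from \cite{mm2} (see Section 2.4, Theorem 3.1 and Lemma 6.2 there).
\begin{enumerate}
\item[(P1)] $d_{\gamma}(\alpha,\beta)$ has an upper bound depending only on $S$ and the intersection number of $\alpha$ and $\beta$.
\item[(P2)] (Bounded geodesic image.) Let $Y$ be a connected essential subsurface of $S$, possibly $S$ itself, and let $\gamma$ be a curve of $Y$. If every vertex of a geodesic $v_0,\ldots,v_m$ in the curve graph of $Y$ crosses $\gamma$, then $d_{\gamma}(v_0,v_m)$ is bounded. For a one-holed torus or a four-holed sphere, the curve graph means the Farey graph.
\item[(P3)] There is an integer-valued function $t_{\gamma}$ on the set of curves crossing $\gamma$ such that
\[ t_{\gamma}(T_{\gamma}\alpha)=t_{\gamma}(\alpha)+1, \qquad |t_{\gamma}(\alpha)-t_{\gamma}(\beta)|\leq d_{\gamma}(\alpha,\beta)+C \]
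for a universal constant $C$.
\end{enumerate}
To get (P3), let $f(\alpha)$ be the algebraic intersection number, in the annular cover, of a crossing lift of $\alpha$ with a fixed arc. It satisfies the inequality, and for a suitable sign convention $f(T_{\gamma}^{n}\alpha)-f(\alpha)-n$ is universally bounded. Choose one curve $\alpha$ in each orbit of $T_{\gamma}$ and put $t_{\gamma}(T_{\gamma}^{n}\alpha)=f(\alpha)+n$. We may add a constant to $t_{\gamma}$, and we will do so in Section \ref{sec:order}.

\subsection{The flag graph}

A \emph{flag} is an ordered pants decomposition $F=(\gamma_1,\ldots,\gamma_{\xi})$. We join flags by edges of $\xi$ colors. For $r<\xi$, an edge of color $r$ exchanges $\gamma_r$ and $\gamma_{r+1}$. An edge of color $\xi$ replaces $\gamma_{\xi}$ by an elementary move, that is, by a Farey neighbor in the complement of $\gamma_1,\ldots,\gamma_{\xi-1}$. The group $G$ acts on this graph preserving colors. Since pants graphs are connected \cite{ht}, two flags with the same first $r-1$ curves are joined by a path whose colors are at least $r$.

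The \emph{length} of a path $p$ is $\ell(p)=(\ell_1,\ldots,\ell_{\xi})$, where $\ell_r$ is the number of edges of color $r$. We compare lengths lexicographically, which is a well-ordering. A path is \emph{shortest} if its length is least among the paths with the same endpoints. Subpaths of shortest paths are shortest.

If a flag $F$ does not contain $\gamma$, let $t_{\gamma}(F)$ be the minimum of $t_{\gamma}$ on the curves of $F$ that cross $\gamma$. Shortest paths serve here as a substitute for the hierarchies of \cite{mm2}, and the next lemma corresponds to the large link lemma of that paper.

\begin{lemma}
\label{lemma:link}
If no flag of a shortest path $p$ from $F$ to $F'$ contains $\gamma$, then $t_{\gamma}(F)-t_{\gamma}(F')$ is bounded.
\end{lemma}
\begin{proof}
We prove this for paths whose colors are at least $r$, by downward induction on $r$. The case $r=\xi+1$ is trivial. All flags of $p$ have the same set $\sigma$ of first $r-1$ curves. If a curve of $\sigma$ crosses $\gamma$, the assertion follows from (P1) and (P3). So we assume that $\gamma$ is disjoint from $\sigma$.

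Let $X$ be the graph whose vertices are the curves disjoint from $\sigma$ and not in $\sigma$. Its edges are given by disjointness if $r<\xi$, and by elementary moves if $r=\xi$. Then $\gamma$ is a vertex of $X$. If exactly one component of $S-\sigma$ is not a pair of pants, $X$ is the curve graph of that component. Otherwise $X$ is a join, of diameter at most two.

Deleting the edges of color $r$ divides $p$ into subpaths $p_0,\ldots,p_m$. On $p_i$ the $r$-th curve is constant, say $v_i$, and $v_0,\ldots,v_m$ is a path in $X$. By the connectivity noted above, any path in $X$ from $v_0$ to $v_m$ arises in this way from a path from $F$ to $F'$ with colors at least $r$. As $p$ is shortest, $v_0,\ldots,v_m$ is a geodesic.

A vertex $v_i$ that does not cross $\gamma$ is adjacent to $\gamma$ in $X$, so all such vertices lie among three consecutive ones. We can therefore divide $p_0,\ldots,p_m$ into an initial part, at most three middle subpaths, and a final part, so that $v_i$ crosses $\gamma$ in the initial and final parts. When $X$ is a join we take these two parts to be empty. The change of $t_{\gamma}$ is bounded along the initial and final parts by (P1)--(P3), along each middle subpath by induction, and across each of the remaining at most four edges by (P1) and (P3).
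\end{proof}

The case $r=1$ of the argument also shows that, for any shortest path, $\ell_1$ is the distance in the curve graph of $S$ between the first curves of its endpoints.

\section{A well-ordering of the mapping class group}
\label{sec:order}

\subsection{Words and exits}

Fix a flag $F_0$ and a path $q$ starting at $F_0$ such that each curve of $F_0$ is missing from some flag of $q$. For $g\in G$, let $t_{\gamma}(g)$ be the minimum of $t_{\gamma}(F)$ over the flags $F$ of $g(q)$ that do not contain $\gamma$. Each of these values is at a bounded distance from $t_{\gamma}(g)$, by (P1) and (P3). We normalize $t_{\gamma}$ so that $t_{\gamma}(1)=0$. Note that
\[ t_{\gamma}(T_{\gamma}^{j}g)=t_{\gamma}(g)+j. \]

\begin{definition}
A \emph{word} for $g\in G$ is a concatenation $w=p\cdot g(q)=(F_0,F_1,\ldots)$, where $p$ is a path from $F_0$ to $gF_0$. Its \emph{length} is $\ell(p)$, and it is \emph{shortest} if $p$ is. We write $\ell(g)$ for the length of a shortest word for $g$.

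The $i$-th \emph{step} of $w$ goes from $F_{i-1}$ to $F_i$. It is an \emph{exit from} $\gamma$ if $\gamma\in F_{i-1}$, $\gamma\notin F_i$, and the maximal run of consecutive flags containing $\gamma$ that ends at $F_{i-1}$ begins in $p$ (the endpoint of $p$ is allowed). The \emph{value} of this exit is $t_{\gamma}(F_i)$.
\end{definition}

Whether the $i$-th step is an exit depends only on the length and the first $i$ steps of $w$. By the choice of $q$, a word has an exit from $\gamma$ if and only if some flag of $p$ contains $\gamma$.

Suppose that the $i$-th step is an exit from $\gamma$ of value $u$. We define $\tau_i^{j}w$ by replacing $F_m$ with $T_{\gamma}^{j}F_m$ for all $m\geq i$. Since $T_{\gamma}$ fixes every flag containing $\gamma$, this is a word for $T_{\gamma}^{j}g$ of the same length as $w$. Its first $i-1$ steps are those of $w$, and its $i$-th step is an exit from $\gamma$ of value $u+j$. A later exit from $\delta$ becomes an exit from $T_{\gamma}^{j}\delta$. We call this operation \emph{twisting at the exit}.

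\begin{lemma}
\label{lemma:theta}
There is a positive integer $\theta=\theta(S)$ with the following property. Let $w$ be a shortest word for $g$. If $w$ has no exit from $\gamma$, then $|t_{\gamma}(g)|\leq\theta$. Otherwise the value $u$ of its last exit from $\gamma$ satisfies $|u-t_{\gamma}(g)|\leq \theta$.
\end{lemma}
\begin{proof}
In the first case we apply Lemma \ref{lemma:link} to $p$, and use that $t_{\gamma}(F_0)-t_{\gamma}(1)$ and $t_{\gamma}(gF_0)-t_{\gamma}(g)$ are bounded. In the second case, let the last exit end at $F_i$. If $F_i$ lies in the part $g(q)$, then $u-t_{\gamma}(g)$ is bounded. If not, we apply Lemma \ref{lemma:link} to the subpath of $p$ from $F_i$ to $gF_0$, which avoids $\gamma$.
\end{proof}

\begin{example}
For the once-punctured torus, flags are slopes and the flag graph is the Farey graph. A path is a continued fraction expansion, and twisting at an exit changes one partial quotient.
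\end{example}

\subsection{Least words}

For each flag $F=(\gamma_1,\ldots,\gamma_{\xi})$ we fix a well-ordering of the edges leaving $F$. The edges of color less than $\xi$ come first. They are followed by the elementary moves $F\to F'$ in increasing order of $|t_{\gamma_{\xi}}(F')|$, with ties broken arbitrarily. We order words first by length, and then lexicographically by their steps. Words of the same length have the same number of steps, so this is a well-ordering.

Let $w(g)$ be the least word for $g$. We define $g\prec h$ if $w(g)<w(h)$, and use a fixed enumeration of $G$ to break ties when $w(g)=w(h)$. Then $\prec$ is a well-ordering of $G$.

\begin{lemma}
\label{lemma:last}
Suppose that the $i$-th step of a word $w$ for $g$ is an exit from $\gamma$, and is not the last one. Then $g$ has a word with the same length and the same first $i-1$ steps, whose $i$-th step is an exit of value zero. In particular, in $w(g)$ every exit from $\gamma$ except the last has value zero.
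\end{lemma}
\begin{proof}
Let $u$ be the value of the $i$-th step, and let the $i'$-th step be a later exit from $\gamma$. Then $\tau_{i'}^{u}\tau_i^{-u}w$ is the required word.
\end{proof}

If $|t_{\gamma}(g)|>\theta$, Lemmas \ref{lemma:theta} and \ref{lemma:last} show that $w(g)$ has exactly one exit from $\gamma$ of nonzero value. This value is within $\theta$ of $t_{\gamma}(g)$, and so has the same sign. We denote the position of this exit by $e_{\gamma}(g)$.

\begin{lemma}
\label{lemma:line}
Let $|t_{\gamma}(g)|>\theta$ and $g'=T_{\gamma}^{j}g$.
\begin{enumerate}
\item[(i)] If $j$ and $t_{\gamma}(g)$ have opposite signs and $0<|j|<2(|t_{\gamma}(g)|-\theta)$, then $g'\prec g$.
\item[(ii)] If $|t_{\gamma}(g')|>\theta$, then $\ell(g)=\ell(g')$ and $e_{\gamma}(g)=e_{\gamma}(g')$, and the words $w(g)$ and $w(g')$ agree before this step.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $w=w(g)$ and $e=e_{\gamma}(g)$, and let $u$ be the value of the $e$-th step. In (i) we have $|u+j|<|u|$, so $\tau_e^{j}w<w$.

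For (ii), put $w'=w(g')$ and $e'=e_{\gamma}(g')$. By symmetry we may assume $e\leq e'$. We have
\[ w'\leq \tau_e^{j}w, \qquad w\leq\tau_{e'}^{-j}w'. \]
Hence $w$ and $w'$ have the same length and the same first $e-1$ steps. Suppose $e<e'$. By the second inequality, the $e$-th step of $w'$ is not smaller than that of $w$. It is therefore an exit from $\gamma$ of nonzero value. This contradicts Lemma \ref{lemma:last}, as $w'$ has a later exit from $\gamma$.
\end{proof}

\section{A basis of the Hecke algebra}

From now on we fix $k\geq 60\theta$. Let $R$ be a nonzero commutative ring, and let $P\in R[x]$ be a polynomial of degree $k$ whose leading and constant coefficients are units. We put
\[ \cH_{P}(S)=R[G]/I, \qquad I=\big(P(T_{\gamma})\: | \: \gamma \text{ is a curve of } S\big). \]
Since $hP(T_{\gamma})=P(T_{h\gamma})h$, the ideal $I$ is spanned over $R$ by the elements $P(T_{\gamma})h$ with $h\in G$. We call such an element, or a unit multiple of it, a \emph{$\gamma$-relation}. Its \emph{segment} is $\{T_{\gamma}^{j}h\: | \: 0\leq j\leq k\}$, and its \emph{top} is the $\prec$-largest element of the segment.

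\begin{definition}
An element $g\in G$ is \emph{reducible at $\gamma$} if it is the top of a $\gamma$-relation. We denote by $B=B_k$ the set of elements that are not reducible at any curve.
\end{definition}

Here reducibility refers to rewriting, and has nothing to do with the Nielsen--Thurston classification. The set $B$ does not depend on $R$ or on the coefficients of $P$.

\begin{lemma}
\label{lemma:top}
If $g$ is the top of a $\gamma$-relation, then $|t_{\gamma}(g)|\geq k/2-\theta$, and the segment is $\{T_{\gamma}^{-\varepsilon a}g\: | \: 0\leq a\leq k\}$, where $\varepsilon$ is the sign of $t_{\gamma}(g)$. In particular $1\in B$.
\end{lemma}
\begin{proof}
Let $h$ be an element of the segment other than its ends. We apply Lemma \ref{lemma:line}(i) to one of the ends. If $t_{\gamma}(h)\geq\theta$, then $h$ is smaller than the end with larger $t_{\gamma}$. The case $t_{\gamma}(h)\leq-\theta$ is symmetric. If $|t_{\gamma}(h)|<\theta$, then $h$ is smaller than an end with $|t_{\gamma}|\geq k/2$.

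Thus $g$ is an end, and the other end is $g'=T_{\gamma}^{-\varepsilon k}g$ for some sign $\varepsilon$. If $\varepsilon t_{\gamma}(g)<k/2-\theta$, then $\varepsilon t_{\gamma}(g')<-k/2-\theta$, and Lemma \ref{lemma:line}(i) gives $g\prec g'$, a contradiction.
\end{proof}

Consequently, if $g$ is reducible at $\gamma$, there is a unique $\gamma$-relation $r_{\gamma}(g)$ with top $g$ in which the coefficient of $g$ is one.

\begin{lemma}
\label{lemma:diamond}
If $g$ is reducible at two different curves $\gamma$ and $\delta$, then $r_{\gamma}(g)-r_{\delta}(g)$ is a linear combination of relations whose tops are smaller than $g$.
\end{lemma}
\begin{proof}
Put $w=w(g)$, $e=e_{\gamma}(g)$ and $f=e_{\delta}(g)$. We may assume $e<f$. Let $\varepsilon,\varepsilon'$ be the signs of $t_{\gamma}(g),t_{\delta}(g)$, and put
\[ X=T_{\gamma}^{-\varepsilon},\quad Y=T_{\delta}^{-\varepsilon'},\quad g_{ab}=X^{a}Y^{b}g\qquad (0\leq a,b\leq k). \]
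We claim that $g_{ab}\prec g$ unless $a=b=0$. This is clear when $a=0$ or $b=0$, so let $a>0$.

Let $u$ be the value of the $e$-th step of $w$, so that $\varepsilon u\geq k/2-2\theta$. The word $\tau_e^{-\varepsilon a}\tau_f^{-\varepsilon' b}w$ is a word for $g_{ab}$ that agrees with $w$ before the $e$-th step, where its value is $u-\varepsilon a$. This proves the claim when $a<2|u|$.

Now assume $a\geq 2|u|$, and put $w'=w(g_{a0})$. We have $\varepsilon t_{\gamma}(g_{a0})\leq \theta-|u|<-\theta$. By Lemma \ref{lemma:line}(ii), the words $w'$ and $w$ have the same length and agree before the $e$-th step, and their $e$-th steps are exits whose values have opposite signs. Since $g_{a0}\prec g$, the $e$-th step of $w'$ is the smaller one.

Consider $v=\tau_e^{\varepsilon a}w'$, a shortest word for $g$. By Lemma \ref{lemma:theta} it has an exit from $\delta$ of nonzero value, at some position $f'\neq e$. If $f'<e$, then $w$ has the same exit, and this contradicts Lemma \ref{lemma:last} because $f'<f$. Hence $f'>e$. It follows that $\tau_e^{-\varepsilon a}\tau_{f'}^{-\varepsilon' b}v$ is a word for $g_{ab}$ with the same length and the same first $e$ steps as $w'$. It is smaller than $w$, and the claim is proved.

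Write $r_{\gamma}(g)=Q(X)g$ and $r_{\delta}(g)=Q'(Y)g$, where $Q=\sum Q_ax^{a}$ and $Q'=\sum Q'_bx^{b}$ have constant term one. Expanding $Q(X)Q'(Y)g$ in two ways, we get
\[ r_{\gamma}(g)+\sum_{b=1}^{k}Q'_b\,Q(X)Y^{b}g=r_{\delta}(g)+\sum_{a=1}^{k}Q_a\,X^{a}Q'(Y)g. \]
Here $Q(X)Y^{b}g$ is a $\gamma$-relation and $X^{a}Q'(Y)g$ is an $(X^{a}\delta)$-relation. Their segments consist of elements $g_{ab}$ with $(a,b)\neq(0,0)$, so their tops are smaller than $g$.
\end{proof}

\begin{theorem}
\label{theorem:key}
{$ $}
\begin{enumerate}
\item[(i)] Let $g$ be the largest element in the support of a nonzero $z\in I$. Then $g\notin B$, and $z$ is a linear combination of relations whose tops are at most $g$.
\item[(ii)] $\cH_P(S)$ is a free $R$-module with basis $B$.
\item[(iii)] $B$ is infinite. It maps bijectively onto the quotient of $G$ by the subgroup generated by the $k$-th powers of Dehn twists.
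\end{enumerate}
\end{theorem}
\begin{proof}
Write $z$ as a linear combination of relations so that the largest top $h$ is as small as possible. By Lemma \ref{lemma:diamond}, we may assume that only one of the relations has top $h$. Its coefficient is nonzero by the minimality of $h$. Hence $h=g$, which proves (i).

By (i), the set $B$ is linearly independent modulo $I$. An element reducible at some curve is congruent modulo $I$ to a combination of smaller elements. Since $\prec$ is a well-ordering, $B$ spans $\cH_P(S)$. This proves (ii).

The second assertion of (iii) is (ii) for $R=\Z$ and $P=x^{k}-1$. For the first, suppose that $g$ is reducible at $\gamma$. Choose $g'=T_{\gamma}^{j}g$ so that $t_{\gamma}(g')$ has absolute value $\theta+1$ and the same sign as $t_{\gamma}(g)$. By Lemma \ref{lemma:line}, we have $g'\prec g$ and $\ell(g')=\ell(g)$. So the least element of any given length belongs to $B$. Infinitely many lengths occur, because the curve graph of $S$ has infinite diameter \cite{mm1} and $G$ has finitely many orbits of curves.
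\end{proof}

We write $\nu: R[G]\to R[B]$ for the projection with kernel $I$. The support of $\nu(g)$ consists of elements $\preceq g$.

\section{Faithfulness of the unipotent quotients}

We now take $R=\C$ and $P=(x-1)^{k}$. Theorem \ref{theorem:key} separates the elements of $B$, but it does not exclude that $\nu(g)=1$ for some $g\notin B$. To exclude this we construct functions on $G$ that are polynomial along the orbits of a Dehn twist.

A \emph{prefix} $\pi$ with $s$ steps consists of the length and the first $s$ steps of some least word. Let $G_{\pi}$ be the set of $g$ such that $w(g)$ has prefix $\pi$. It is an interval for $\prec$. We write $G_{<\pi}$ for the set of elements below this interval, and put $G_{\leq\pi}=G_{<\pi}\cup G_{\pi}$. An element having any word with prefix $\pi$ lies in $G_{\leq \pi}$.

We say that an exit is \emph{large} if its value has absolute value greater than $k/3$, and that a prefix is \emph{safe} if it has no large exit. Since $k/2-2\theta>k/3$, Lemmas \ref{lemma:theta} and \ref{lemma:top} give:
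\begin{equation}
\label{eqn:large}
\text{If $h$ is reducible at $\delta$, every shortest word for $h$ has a large exit from $\delta$.}
\end{equation}

\begin{proposition}
\label{prop:survive}
Let $\pi$ be a safe prefix with $s$ steps, and let $g\in G_{\pi}$.
\begin{enumerate}
\item[(i)] The support of $\nu(g)$ meets $G_{\pi}$.
\item[(ii)] If the $(s+1)$-st step of $w(g)$ is a large exit, then the support of $\nu(g)$ meets
\[ U=\{h\in G_{\pi}\: | \: \text{the $(s+1)$-st step of $w(h)$ is an exit of value $u$ with } |u|>2\theta\}. \]
\end{enumerate}
\end{proposition}
\begin{proof}
We fix the length and use downward induction on $s$. If $\pi$ is the whole of $w(g)$, then $g\in B$ by (\ref{eqn:large}). If the $(s+1)$-st step of $w(g)$ exists and is not a large exit, then (i) follows from the inductive hypothesis. It remains to prove (ii), which implies (i).

Let the $(s+1)$-st step of $w(g)$ be a large exit from $\gamma$. Note that $\gamma$ is the last curve of the last flag of $\pi$, so it is determined by $\pi$. We write $T=T_{\gamma}$ and $t=t_{\gamma}$. By the definition of the ordering, $G_{\leq\pi}-U$ is an initial segment of $G$. Every $h\in U$ satisfies $|t(h)|>\theta$ and $e_{\gamma}(h)=s+1$. Hence Lemma \ref{lemma:line}(ii) shows
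\begin{equation}
\label{eqn:U}
h\in U,\ \ |t(T^{j}h)|>3\theta \quad\Longrightarrow\quad T^{j}h\in U.
\end{equation}

For $u\in\Z$, let $H_u\subset G_{\leq\pi}$ be the set of elements having a word, not necessarily least or shortest, with prefix $\pi$ whose $(s+1)$-st step is an exit of value $u$. Twisting at this exit gives $TH_u=H_{u+1}$. We need two properties of these sets.
\begin{enumerate}
\item[(a)] If $h\in U\cap H_u$, then $|t(h)-u|\leq\theta$.
\item[(b)] Let $h\in G_{\pi}\cap H_u$ be reducible at $\delta$. If $\delta\neq\gamma$ or $|u|\leq k/3$, then $T_{\delta}^{j}h\in H_u$ for all $j$.
\end{enumerate}
In both cases the word $v$ showing that $h\in H_u$ is shortest, since $h\in G_{\pi}$. In (a), its $(s+1)$-st step is the last exit from $\gamma$, for otherwise Lemma \ref{lemma:last} would give a word smaller than $w(h)$. So Lemma \ref{lemma:theta} applies. In (b), the word $v$ has a large exit from $\delta$ by (\ref{eqn:large}). This exit is not in $\pi$, and by hypothesis it is not the $(s+1)$-st step. Twisting at it proves (b).

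First we construct a function supported near one value of $t$. Put $m=\lfloor k/4\rfloor$, $n_0=t(g)-m$ and $g_0=T^{-n_0}g$, so that $t(g_0)=m$. By (\ref{eqn:U}) we have $g_0\in U$, and the $(s+1)$-st step of $w(g_0)$ has value within $\theta$ of $m$. The prefix $\pi'$ of $w(g_0)$ with $s+1$ steps is therefore safe. By induction, the support of $\nu(g_0)$ contains an element $b\in G_{\pi'}\subset U$. By (a), $|t(b)-m|\leq2\theta$. Let $\phi_0(h)$ be the coefficient of $b$ in $\nu(h)$, and define
\[ \phi(h)=\begin{cases}\phi_0(h) & (h\in U \text{ and } |t(h)-m|\leq 4\theta),\\ 0 & (\text{otherwise}).\end{cases} \]
We extend functions on $G$ linearly to $\C[G]$. Then $\phi(g_0)\neq0$, and we claim that
\begin{equation}
\label{eqn:local}
\phi(I\cap\C[H_u])=0\quad\text{for all } u\in\Z.
\end{equation}

If $|u|>k/3$, then $\phi$ vanishes on $H_u$ by (a), because $m+5\theta\leq k/3$. Let $|u|\leq k/3$ and $h\in H_u$. By (b) and induction along $\prec$, the support of $\nu(h)$ lies in $H_u\cup G_{<\pi}$. Suppose $\phi_0(h)\neq0$. Then $b\in H_u$, and $b\preceq h$ implies $h\in U$. Applying (a) to $b$ and $h$, we get $|t(h)-m|\leq4\theta$. Thus $\phi=\phi_0$ on $H_u$. Since $\phi_0$ vanishes on $I$, (\ref{eqn:local}) follows.

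Next we spread $\phi$ along the orbits of $T$. Let $\rho$ be the monic polynomial with simple zeros at those integers $n$ for which
\[ |n+m|\leq7\theta\qquad\text{or}\qquad 0<|n-n_0|\leq4\theta. \]
Its degree is at most $22\theta+1<k$, and $\rho(n_0)\neq0$ because $|n_0+m|=|t(g)|>k/3-\theta>7\theta$. Define
\[ \Phi(h)=\sum_{n\in\Z}\rho(n)\,\phi(T^{-n}h). \]
Only the terms with $|t(h)-n-m|\leq4\theta$ can be nonzero. Hence $\Phi(g)=\rho(n_0)\phi(g_0)\neq0$, and $\Phi(h)=0$ whenever $|t(h)|\leq3\theta$. Together with (\ref{eqn:U}), the latter shows that $\Phi$ is supported in $U$.

We check that $\Phi$ annihilates every $\delta$-relation $r$ whose top $h$ lies in $G_{\leq\pi}$. For any $h'\in G$,
\[ \Phi(T^{j}h')=\sum_n\rho(n+j)\,\phi(T^{-n}h') \]
is a polynomial in $j$ of degree less than $k$. So $\Phi((T-1)^{k}h')=0$, which settles the case $\delta=\gamma$. If $h\notin U$, the segment of $r$ is disjoint from $U$. If $\delta\neq\gamma$ and $h\in U$, then $h\in H_u$ for some $u$, and $r\in\C[H_u]$ by (b). Then $T^{-n}r\in I\cap\C[H_{u-n}]$ for every $n$, and $\Phi(r)=0$ by (\ref{eqn:local}).

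By Theorem \ref{theorem:key}(i), $g-\nu(g)$ is a linear combination of such relations. Therefore $\Phi(\nu(g))=\Phi(g)\neq0$, and the support of $\nu(g)$ meets $U$.
\end{proof}

We can now prove the main result. As in \cite{bre}, mapping classes of a surface with boundary fix the boundary pointwise.

\begin{theorem}
\label{theorem:main}
Let $\Sigma$ be a compact connected oriented surface of positive genus. There is an integer $k_0(\Sigma)$ such that for all $k\geq k_0(\Sigma)$, the algebra $\fA^{k}(\Sigma)$ is infinite-dimensional and the homomorphism $\Mod(\Sigma)\to\fA^{k}(\Sigma)^{\times}$ is injective.
\end{theorem}
\begin{proof}
We first prove both assertions for $G$ and $\cH(S)=\cH_{(x-1)^{k}}(S)$, with $k\geq60\theta(S)$. The algebra is infinite-dimensional by Theorem \ref{theorem:key}. Let $g-1\in I$, that is, $\nu(g)=1$. Suppose $g\notin B$. By (\ref{eqn:large}), $w(g)$ has a large exit. Let the first one be an exit from $\gamma$, and let $\pi$ be the prefix preceding it. Proposition \ref{prop:survive}(ii) gives $1\in U$. This is impossible, since $t_{\gamma}(1)=0$ while $|t_{\gamma}|>\theta$ on $U$. Hence $g\in B$, and $g=\nu(g)=1$.

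If $\Sigma$ is closed, take $S=\Sigma$, or the once-punctured torus when $\Sigma$ is a torus. Then $G=\Mod(\Sigma)$ and $\cH(S)$ is a quotient of $\fA^{k}(\Sigma)$, so the theorem follows.

Assume that $\Sigma$ has boundary. Let $S_1$ be obtained by gluing a once-punctured disc to each boundary component, and $S_2$ by gluing a one-holed torus to each. The induced homomorphism from $\Mod(\Sigma)$ to the pure mapping class group is surjective for $S_1$ and injective for $S_2$ \cite[Section 3.6]{fm}. Both send nonseparating Dehn twists to Dehn twists, so they induce homomorphisms $\fA^{k}(\Sigma)\to\cH(S_i)$. For $k\geq 60\max\{\theta(S_1),\theta(S_2)\}$, the first shows that $\fA^{k}(\Sigma)$ is infinite-dimensional, and the second shows that $\Mod(\Sigma)$ embeds in it.
\end{proof}

\begin{example}
Some hypotheses on $k$ and on the ground field are necessary. For the torus, $\fA^{2}(\Sigma)$ is a quotient of an Iwahori--Hecke algebra of the symmetric group on three letters, so its dimension is at most six. Over a field of characteristic $p$, with $k$ a power of $p$, we have $(x-1)^{k}=x^{k}-1$. Theorem \ref{theorem:key} still applies when $k$ is large, but the $k$-th powers of Dehn twists lie in the kernel.
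\end{example}

It would be interesting to determine the optimal $k_0(\Sigma)$. The bound from the induction in Lemma \ref{lemma:link} grows at least exponentially with the complexity of the surface, and we do not know whether $k_0$ can be chosen independently of $\Sigma$. We also do not know whether $\fA^{k}(\Sigma)$ becomes infinite-dimensional at the same value of $k$ at which $\Mod(\Sigma)$ embeds in it, when the genus is at least three.

\end{document}
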